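\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem}
\usepackage[margin=2.3cm]{geometry}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\GZip}{\mathop{\text{$G$-{\tt Zip}}}\nolimits}
\newcommand{\FF}{\mathbf F}
\newcommand{\NN}{\mathbf N}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\RR}{\mathbf R}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Ical}{\mathcal I}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\cox}{cox}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\End}{End}
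\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}

\title{Effective strata Hasse invariants and the Coxeter number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldring and Koskivirta proved that some power of a $(p,L)$-admissible line bundle on $\GZip^\mu$ carries a Hasse invariant on the closure of each stratum. We determine which powers do, apart from a number of cases bounded in terms of the root system. Every such exponent is a multiple $mn_w$ of an explicit integer $n_w$. For $p$ above an explicit bound, every $m$ at least equal to the Coxeter number of $L$ occurs. For arbitrary $p$, the same holds with a constant that depends only on the root system. The proof extends the Hasse invariant to an equivariant map from $G$ to the endomorphisms of the Steinberg module of $L$.

Three complements are given: (1) Hasse invariants of explicit weight exist on all Ekedahl--Oort strata closures of Hodge-type Shimura varieties. (2) All exponents are found for the one-dimensional strata of orthogonal and Siegel type, which shows that the Coxeter number is optimal. (3) An example in type $G_2$ shows that the Coxeter number does not suffice for every $p$.
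\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
\renewcommand{\thesubsection}{I.\arabic{subsection}}

This paper brings two subjects together:
\begin{enumerate}[label=(\Alph*)]
\item \emph{Zip strata}: the stratification of the stack of $G$-zips, its singularities and its Hasse invariants.
\item \emph{Modular representations}: Steinberg modules, tilting modules and good filtrations.
\end{enumerate}
The question comes from (A): in which weights does the closure of a stratum carry a Hasse invariant? On the stratum itself, this is a question about the characters of a stabilizer. The closure, however, need not be normal, and a section which is regular on the normalization need not descend. We use (B) to construct regular functions on the whole group, so that no descent is needed.

\subsection{Group-theoretical Hasse invariants}

\subsubsection{Existence}
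Let $p$ be any prime, $G$ a connected reductive $\FF_p$-group, $\mu$ a cocharacter of $G$ and $L$ its centralizer. One has $\GZip^\mu\simeq[E\backslash G]$, where $E$ is the zip group. The $E$-orbits $G_w$ are indexed by a subset ${}^IW$ of the Weyl group \cite{PWZ}. Their closures $\overline G_w$ are given the reduced structure. A character $\chi\in X^*(L)$ defines a line bundle $\mathscr V(\chi)$. A \emph{Hasse invariant of weight $N\chi$} for $w$ is a section of $\mathscr V(\chi)^N$ on $[E\backslash\overline G_w]$ with non-vanishing locus $[E\backslash G_w]$. Put
\[
\Scal_w(\chi)=\{N\geq1\mid \text{$w$ admits a Hasse invariant of weight $N\chi$}\}.
\]
The main theorem of Goldring--Koskivirta \cite[Th.~3.2.3]{GK} says that the semigroup $\Scal_w(\chi)$ is non-empty if $\chi$ is $(p,L)$-admissible. Boxer \cite{Bo} independently treated Shimura varieties of PEL type A and C. Further existence results appear in \cite{GK2,GK3}. An example in \cite[\S4.3]{GK2} shows that the hypothesis on $\chi$ cannot be weakened to ampleness.

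\subsubsection{The exponent}
The proof in \cite{GK} constructs a section on a flag space and then descends a power of it. That power comes from a finiteness argument \cite[Lemma~3.2.2]{GK}, which gives no bound.

Explicit exponents are known in cases where the singularities cause no difficulty. Sections on the stratum itself were constructed by Koskivirta \cite{Ko1}. For the open stratum, Koskivirta--Wedhorn \cite{KW} read off an exponent from the stabilizer. In type $B$, Koskivirta--La~Porta--Reppen \cite{KLR} obtain the exponent $p^{j+1}-1$ on certain normal strata closures of codimension $j$. Non-normal closures are studied in \cite{Ko2,KLR,KL}. We know of no earlier bound on the exponent that applies to all strata.

\subsubsection{New results on Hasse invariants}
Let $T\subset L$ be a maximal torus and $\Phi$ the root system of $G$. Write $p\sigma$ for the action on $X^*(T)$ of the Frobenius of the zip datum, normalized as in \S\ref{sec-zip}. Four integers enter our result:
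\begin{itemize}
\item $n_w$ is the order of $\chi$ in the finite group $X^*(T)/(w-p\sigma)X^*(T)$.
\item $\cox(L)$ is the largest Coxeter number of an irreducible component of the root system of $L$. It is $1$ if $L=T$.
\item $\nu$ is the largest number of positive roots of $L$ which lie in one irreducible component of $\Phi$.
\item $r$ is the largest value, on a root, of the sum of the coefficients of the simple roots outside $L$. If $\mu$ is minuscule, then $r\leq1$.
\end{itemize}

\begin{theorem}[Effective Hasse invariants, \S\ref{sec-proof-main}]\label{th-main}
Let $\chi\in X^*(L)$ be $(p,L)$-admissible and let $w\in{}^IW$.
\begin{enumerate}[label=(\alph*)]
\item Every element of $\Scal_w(\chi)$ is divisible by $n_w$.
\item There is an integer $c$, depending only on $\Phi$, such that $mn_w\in\Scal_w(\chi)$ for all $m\geq c$.
\item If $p>r+1$, then $mn_w\in\Scal_w(\chi)$ for all
\[
m\geq\cox(L)+\Big\lfloor\frac{3(r+1)\nu}{p-r-1}\Big\rfloor .
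\]
In particular, if $p>(r+1)(3\nu+1)$, then $mn_w\in\Scal_w(\chi)$ for all $m\geq\cox(L)$.
\end{enumerate}
\end{theorem}

Thus the least exponent is known up to a factor independent of $p$, $\chi$ and $w$. The proof does not use \cite[Th.~3.2.3]{GK}.

\subsection{The Ekedahl--Oort stratification}
Let $S$ be the special fiber of a Hodge-type Shimura variety at a prime $p>2$ of hyperspecial level. Let $\omega$ be its Hodge line bundle and $\chi$ the corresponding character, which is $(p,L)$-admissible \cite[\S4.3]{GK}. Pulling back along the smooth, Hecke-equivariant map $S\to\GZip^\mu$ of \cite[\S4.2]{GK} gives:

\begin{corollary}
For every Ekedahl--Oort stratum $S_w$ and every $m\geq\cox(L)+\lfloor6\nu/(p-2)\rfloor$, there is a Hecke-equivariant section of $\omega^{mn_w}$ on $\overline S_w$ with non-vanishing locus $S_w$.
\end{corollary}

\subsection{Optimality}
For two families of strata we find the whole semigroup. Up to the center, they are the one-dimensional Ekedahl--Oort strata of orthogonal and Siegel Shimura varieties. Write $\epsilon_i$ for the standard characters of $T$.

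\begin{theorem}[One-dimensional strata, \S\ref{sec-curves}]\label{th-curves}
Let $p$ be odd and let $w$ be the element of length one in ${}^IW$.
\begin{enumerate}[label=(\alph*)]
\item If $G=SO_{n+2}$ with $n\geq3$, $L=\mathbf G_m\times SO_n$ and $\chi=\epsilon_1$, then
\[\Scal_w(\chi)=\{m(p^2+1)\mid m\geq n-2\}.\]
\item If $G=Sp_{2g}$ with $g\geq3$, $L=GL_g$ and $\chi=\epsilon_1+\dots+\epsilon_g$, then
\[\Scal_w(\chi)=\{m(p+1)(p^2+1)/2\mid m\geq g-1\}.\]
\end{enumerate}
\end{theorem}

In (a) one has $n_w=p^2+1$, and $\cox(L)=n-2$ when $n$ is even. So $\cox(L)$ cannot be replaced by $\cox(L)-1$ in Th.~\ref{th-main}(c), however large $p$ is. One would like $m\geq\cox(L)$ to suffice for every $p$. This is false.

\begin{theorem}[A small prime, \S\ref{sec-G2}]\label{th-G2}
Let $G=G_2$ and $p=3$. Let $L$ be the Levi subgroup of the long simple root, $\chi$ the fundamental weight of the short simple root, and $w\in{}^IW$ the element of length three. Then $\chi$ is $(3,L)$-admissible, $n_w=7$ and $\cox(L)=2$, but $14\notin\Scal_w(\chi)$.
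\end{theorem}

\begin{rmk}
For a general stratum, we do not decide which of the finitely many remaining multiples of $n_w$ occur. Nor do we claim that the bound on $p$ in Th.~\ref{th-main}(c) is sharp.
\end{rmk}

\subsection{Outline}
The representation theory that we need is recalled in \S N. Part~\ref{part-1} proves Th.~\ref{th-main}. Part~\ref{part-2} proves Ths.~\ref{th-curves} and~\ref{th-G2}.

\section*{Notation}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{N.\arabic{subsection}}

\subsection{Root data}
We work over $k=\overline{\FF}_p$, and $0\in\NN$. Given a Borel pair $T\subset B\subset G$, the positive roots $\Phi^+$ are the roots of $B$. This is opposite to the convention of \cite{GK}. The set of simple roots is $\Delta$ and the opposite Borel subgroup is $B^-$.

For $K\subset\Delta$, let $P_K\supset B$ be the standard parabolic and $L_K\supset T$ its Levi subgroup, with roots $\Phi_K$ and Weyl group $W_K$. Put ${}^KW=\{w\in W\mid w^{-1}\Phi_K^+\subset\Phi^+\}$. If $H$ is a standard Levi subgroup, put $B_H=B\cap H$ and $B_H^-=B^-\cap H$. We write $\dot w$ for a representative of $w\in W$, and $\conv$ for convex hull.

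Root groups $U_\alpha$ are parametrized by $u_\alpha$. On a rational module, operators $X_\alpha^{(n)}$ are defined by $u_\alpha(a)x=\sum_na^nX_\alpha^{(n)}x$.

\subsection{Good filtrations}
Let $H$ be a standard Levi subgroup and $\lambda$ an $H$-dominant weight. Put
\[\nabla_H(\lambda)=\{\phi\in k[H]\mid\phi(xb)=\lambda(b)^{-1}\phi(x)\text{ for }b\in B_H^-\}.\]
A finite-dimensional $H$-module is \emph{good} if it has a filtration with quotients of this form. If $Z\subset G$ is the closure of a Bruhat cell, put
\[\Gamma(Z,\kappa)=\{\phi\in k[Z]\mid\phi(gb)=\kappa(b)\phi(g)\text{ for }b\in B\}.\]
This is a $B$-module under left translation. We use the following facts.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} Summands, tensor products and restrictions to Levi subgroups of good modules are good. A good module $A$ has $H^1(H,A)=0$. If $A$ has highest weight $\lambda$ with multiplicity one, then $A$ maps onto $\nabla_H(\lambda)$ with good kernel. See \cite{Ma} and \cite[II.4]{Ja}.
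\item\label{G2} For $\kappa$ dominant, there is a tilting $G$-module $\Tcal$ with highest weight $\kappa$ of multiplicity one. Both $\Tcal$ and $\Tcal^*$ are good. If $v_\kappa$ is a highest weight vector, the map $\Tcal^*\to\Gamma(G,\kappa)$, $\ell\mapsto(g\mapsto\ell(gv_\kappa))$, is surjective with good kernel \cite[II.E]{Ja}.
\item\label{G3} For $\kappa$ dominant, the restriction $\Gamma(G,\kappa)\to\Gamma(Z,\kappa)$ is surjective \cite[II.14.15]{Ja}. Its kernel $\Ical(Z,\kappa)$ satisfies
\[H^1(B,\Ical(Z,\kappa)\otimes\nabla_G(\lambda)\otimes k_{-\eta})=0\quad\text{for all dominant }\lambda,\eta.\]
\end{enumerate}
The last vanishing combines results of Mathieu and van der Kallen \cite{Ma}, \cite[Chaps.~2, 3, 5]{vdK}. The module $\Ical(Z,\kappa)$ has a relative Schubert filtration, $\nabla_G(\lambda)\otimes k_{-\eta}$ has an excellent filtration, and the tensor product of two such modules is $B$-acyclic.

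\subsection{The Steinberg module}\label{sec-St}
Let $L=L_I$, and let $\rho_L$ be the half-sum of $\Phi_I^+$. Let $\St=\nabla((p-1)\rho_L)$ be the Steinberg module of the simply connected cover of the derived group of $L$. Then $\End(\St)$ is a module for the adjoint group, and hence for $L$.

By \cite[II.3.18]{Ja}, $\St$ is generated by a lowest weight vector $v_-$ under $\mathfrak n=\Lie R_u(B_L)$. Its set of weights is $\Pi-(p-1)\rho_L$, where
\[\Pi=\Big\{\sum_{\alpha\in\Phi_I^+}a_\alpha\alpha\ \Big|\ a_\alpha\in\{0,\dots,p-1\}\Big\}.\]
These weights lie in $(p-1)\conv(W_I\rho_L)$, and a coroot of $L$ has height at most $\cox(L)-1$. Hence
\begin{equation}\label{eq-cox}
\langle\tau,\alpha^\vee\rangle\leq(p-1)\cox(L)\qquad(\tau\in\Pi,\ \alpha\in I).
\end{equation}

\renewcommand{\thesubsection}{\thesection.\arabic{subsection}}

\part{Effective Hasse invariants}\label{part-1}

In \S\ref{sec-weights} we attach to $(w,N\chi)$ a dominant weight $\xi$ and a function $f_\xi$ on a Schubert variety. In \S\ref{sec-constant} we define and estimate an integer $c_w$. In \S\ref{sec-extension} we show that $f_\xi$ yields a Hasse invariant once $N/n_w\geq c_w$.

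\section{Zip strata and their weights}\label{sec-weights}

\subsection{The zip datum}\label{sec-zip}
The cocharacter $\mu$ defines parabolics $P=LU$ and $Q=MV$, with unipotent radicals $U$ and $V$. The Frobenius $\varphi$ maps $L$ onto $M$, and it maps the opposite $U^-$ of $U$ onto $V$. After conjugating $\mu$, there are a rational Borel pair with $T\subset L$ and $B\subset P$, and an element $z\in W$ with ${}^zB\subset Q$ and $\varphi(B_L)={}^zB\cap M$ \cite[\S1.4]{GK}.

We translate $G$ on the right by $\dot z$, and conjugate $Q,M,V,\varphi$ by $\dot z^{-1}$, keeping the same names. Then $P=P_I$ and $Q=P_J$ for some $I,J\subset\Delta$. Also $\varphi(T)=T$ and $\varphi(B_L)=B_M$. For $\lambda\in X^*(T)$ we have $\lambda\circ\varphi=p\sigma\lambda$, where $\sigma$ comes from $W\rtimes\mathrm{Gal}(k/\FF_p)$ and
\[\sigma J=I,\qquad\sigma\Phi(V)=-\Phi(U).\]
Here $\Phi(U),\Phi(V)\subset\Phi^+$ are the sets of roots of $U$ and $V$. Let $\widetilde W$ be the finite group of automorphisms of $X^*(T)$ generated by $W$ and $\sigma$.

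The group $E$ acts through the maps $g\mapsto ulg\varphi(l)^{-1}v$, with $u\in U$, $l\in L$, $v\in V$. One has $G_w=E\cdot\dot w$. Write $l\cdot g=lg\varphi(l)^{-1}$. For $w\in{}^IW$, \cite[Prop.~2.4.3(a)]{GK} states that
\begin{equation}\label{eq-sweep}
G_w=L\cdot(B\dot wB),\qquad\overline G_w=L\cdot\overline{B\dot wB}.
\end{equation}
Sections of $\mathscr V(\chi)^N$ are the \emph{eigenfunctions of weight $N\chi$}, that is, the regular functions with $h(u(l\cdot g)v)=\chi(l)^Nh(g)$.

For the rest of Part~\ref{part-1}, fix $w\in{}^IW$ and a $(p,L)$-admissible $\chi\in X^*(L)$. By \cite[Def.~N.5.3]{GK}, this gives:
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $\langle\chi,\alpha^\vee\rangle>0$ for $\alpha\in\Phi(U)$.
\item\label{A2} $|\langle\chi,\theta\alpha^\vee\rangle|\leq(p-1)|\langle\chi,\alpha^\vee\rangle|$ for $\alpha\in\Phi\setminus\Phi_I$ and $\theta\in\widetilde W$.
\end{enumerate}

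\subsection{The weight $\xi$}
The next lemma is the usual obstruction from the stabilizer, \emph{cf.} \cite{KW,Ko1}.

\begin{lemma}\label{lem-necessary}
If $G_w$ carries a nonzero eigenfunction of weight $N\chi$, then $n_w$ divides $N$.
\end{lemma}
\begin{proof}
The map $t\mapsto\dot w^{-1}t\dot w\,\varphi(t)^{-1}$ is a separable isogeny of $T$, and it induces $w-p\sigma$ on characters. Its kernel fixes $\dot w$. So $N\chi$ is trivial on the kernel, and therefore factors through the isogeny.
\end{proof}

From now on $N=mn_w$ with $m\geq1$. Define $\xi\in X^*(T)$ by
\begin{equation}\label{eq-xi}
w\xi-p\sigma\xi=N\chi.
\end{equation}
Then $\xi=m\xi_0$, where $\xi_0\in X^*(T)$ is the solution for $N=n_w$. The following estimate is the one used in the proof of \cite[Th.~3.2.3]{GK}.

\begin{lemma}\label{lem-sign}
Let $\theta\in\widetilde W$, $\alpha\in\Phi$ and $a_j=\langle\chi,\theta^j\alpha^\vee\rangle$. If some $a_j$ is nonzero, then $\sum_{j\geq0}p^{-j}a_j$ is nonzero and has the sign of its first nonzero term.
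\end{lemma}
\begin{proof}
Say the first nonzero term is $a_i>0$. By \ref{A2}, $a_j\geq-(p-1)a_i$ for all $j>i$. Since the sequence is periodic, one of these inequalities is strict. Now use $\sum_{j\geq1}(p-1)p^{-j}=1$.
\end{proof}

\begin{lemma}\label{lem-xi}
The weight $\xi$ is dominant. The set $K=\{\alpha\in\Delta\mid\langle\xi,\alpha^\vee\rangle=0\}$ depends only on $(I,\sigma,w)$. It satisfies $K\subset J$ and $wK=\sigma K$. For $\alpha\in\Delta\setminus K$, one has $\langle\xi,\alpha^\vee\rangle\geq m$.
\end{lemma}
\begin{proof}
Put $\theta=w^{-1}\sigma$. Iterating \eqref{eq-xi} gives
\[\langle\xi,\alpha^\vee\rangle=-N\sum_{j\geq0}p^{-j-1}\langle\chi,\sigma\theta^j\alpha^\vee\rangle .\]
The $j$th term vanishes exactly when $\theta^j\alpha\in\Phi_J$. Since $w\in{}^IW$, we have $\theta\Phi_J^+\subset\Phi^+$. So if $\alpha$ is positive, the first $\theta^j\alpha$ outside $\Phi_J$, if there is one, lies in $\Phi(V)$. Its contribution is positive by \ref{A1}. Lemma~\ref{lem-sign}, applied to $\sigma w^{-1}$ and $\sigma\alpha$, now shows that $\xi$ is dominant and that
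\[\Phi_K=\{\alpha\in\Phi\mid\theta^j\alpha\in\Phi_J\text{ for all }j\geq0\}.\]
Hence $K\subset J$, and $\theta$ permutes $\Phi_K^+$. So $\theta K=K$. The last claim follows from $\xi=m\xi_0$.
\end{proof}

Up to conventions, $K$ is the type of the canonical parabolic of $w$, \emph{cf.} \cite{PWZ,Ko2}.

\subsection{The function $f_\xi$}
Put
\[Z=\overline{B\dot wP_K},\qquad R=P_{wK}\cap L.\]
Then $\varphi(R)=P_K\cap M$. The variety $Z$ is the closure of the Bruhat cell of the longest element of $wW_K=W_{wK}w$. So it is stable under $P_{wK}$ on the left and $P_K$ on the right. Since $w\in{}^IW$, we have $B\dot wB=U\dot wB$. Hence $U\dot wP_K$ is dense in $Z$.

Let $v_\xi\in\nabla_G(\xi)$ be a highest weight vector. For $g\in Z$, let $f_\xi(g)$ be the coefficient of $\dot wv_\xi$ in the weight decomposition of $gv_\xi$. On $\overline{B\dot wB}$, this is the section used in \cite[\S\S2.2, 3.2]{GK}.

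\begin{lemma}\label{lem-f}\
\begin{enumerate}[label=(\alph*)]
\item One has $f_\xi(u(l\cdot g)v)=\chi(l)^Nf_\xi(g)$ for $u\in U$, $l\in R$, $v\in V$ and $g\in Z$.
\item The non-vanishing locus of $f_\xi$ in $\overline{B\dot wB}$ is $B\dot wB$.
\item Let $w=s_{\alpha_1}\cdots s_{\alpha_n}$ be reduced, and put $e_i=\langle s_{\alpha_{i+1}}\cdots s_{\alpha_n}\xi,\alpha_i^\vee\rangle$. Then $f_\xi(u_{-\alpha_1}(a_1)\cdots u_{-\alpha_n}(a_n))$ is a nonzero constant times $\prod_ia_i^{e_i}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $a\in P_{wK}$ and $b\in P_K$, one has $f_\xi(a\dot wb)=(w\xi)(a)\xi(b)$. Such points are dense in $Z$, so (a) follows from \eqref{eq-xi}. The same formula shows that $f_\xi$ has no zero on $B\dot wB$.

Since $wK\subset\Phi^+$, the element $w$ is minimal in $wW_K$. So $w'<w$ implies $w'\xi>w\xi$, and then $f_\xi$ vanishes on $B\dot w'B$. This proves (b).

The polynomial in (c) has no zero where all $a_i\neq0$, so it is a monomial. The coefficient of $\prod a_i^{e_i}$ is nonzero, because $X_{-\alpha_1}^{(e_1)}\cdots X_{-\alpha_n}^{(e_n)}v_\xi$ is a nonzero multiple of $\dot wv_\xi$.
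\end{proof}

\section{The constant $c_w$}\label{sec-constant}

\subsection{Definition}
The set $\Omega_w$ below will contain the weights of the error terms met in \S\ref{sec-extension}. For $\gamma\in\NN J$, put
\[\Dcal(\gamma)=\{\tau+w\gamma'-\beta\mid\tau\in\Pi,\ \gamma'\in\conv(W_K\gamma),\ \beta\in\NN\Phi(U)\}.\]

\begin{definition}
Let $\Omega_w$ be the set of pairs $(\gamma,\gamma_1)\in\NN J\times\NN J$ such that $p\sigma\gamma$ and $p\sigma\gamma_1$ both lie in $\Dcal(\gamma)$. Let $c_w$ be the supremum of $1$ and of the integers $\langle\gamma_1,\alpha^\vee\rangle$, for $(\gamma,\gamma_1)\in\Omega_w$ and $\alpha\in J$.
\end{definition}

Neither $\Omega_w$ nor $c_w$ depends on $N$ or on $\chi$.

\subsection{Estimates}
\begin{proposition}\label{prop-c}\
\begin{enumerate}[label=(\alph*)]
\item The set $\Omega_w$ is finite.
\item If $p>r+1$, then $c_w\leq\cox(L)+\lfloor3(r+1)\nu/(p-r-1)\rfloor$.
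\item The integer $c_w$ is bounded in terms of $\Phi$ alone.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Choose a $\widetilde W$-invariant scalar product on $X^*(T)_\RR$, with norm $\|\cdot\|$. Put
\[\zeta=\sum_{j\geq0}p^{-j}(\sigma w^{-1})^j\chi .\]
By Lemma~\ref{lem-sign}, $\zeta$ is positive on $\Phi(U)$. It vanishes on $wK=\sigma K$, because $w\sigma^{-1}$ permutes this subset of $I$. Further, $p\zeta-\sigma w^{-1}\zeta=p\chi$ is orthogonal to $\sigma J$. So for $\gamma\in\NN J$ and $\gamma'\in\conv(W_K\gamma)$,
\[(\zeta,p\sigma\gamma)=(\zeta,w\gamma)=(\zeta,w\gamma').\]

Let $(\gamma,\gamma_1)\in\Omega_w$, and write $p\sigma\gamma=\tau+w\gamma'-\beta$. Then $(\zeta,\beta)=(\zeta,\tau)$, so $\beta$ is bounded. As $(p-1)\|\gamma\|\leq\|\tau\|+\|\beta\|$, so is $\gamma$. Next write $p\sigma\gamma_1=\tau_1+w\gamma_1'-\beta_1$. Pairing with $\chi$ gives $(\chi,\beta_1)=(\chi,w\gamma_1')$. By \ref{A1} this bounds $\beta_1$, and hence $\gamma_1$.

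(b) Let $\Phi_i$ be the irreducible components of $\Phi$. Give $\RR\Phi_i$ the norm with unit ball $\conv(\Phi_i)$. For $x=\sum_ix_i\in\RR\Phi$, put $|x|=\max_i|x_i|$. This norm is $\widetilde W$-invariant. One has $|\tau|\leq(p-1)\nu$ for $\tau\in\Pi$, and $|\langle x,\alpha^\vee\rangle|\leq3|x|$ for $\alpha\in\Phi$. Let $d$ be the linear form equal to $0$ on $I$ and to $1$ on $\Delta\setminus I$.

Let $(\gamma,\gamma_1)\in\Omega_w$, and write $p\sigma\gamma_1=\tau+\delta$ with $\delta=w\gamma'-\beta$. Since $\delta\in\RR I$, we have for every $i$
\[|\beta_i|\leq d(\beta_i)=d((w\gamma')_i)\leq r|\gamma| .\]
So $|\delta|\leq(r+1)|\gamma|$. The same argument applies to the pair $(\gamma,\gamma)\in\Omega_w$. It gives $p|\gamma|\leq(p-1)\nu+(r+1)|\gamma|$, that is,
\[|\gamma|\leq\frac{(p-1)\nu}{p-r-1}.\]
For $\alpha\in J$, we now obtain from \eqref{eq-cox}
\[p\langle\gamma_1,\alpha^\vee\rangle=\langle\tau+\delta,\sigma\alpha^\vee\rangle\leq(p-1)\Big(\cox(L)+\frac{3(r+1)\nu}{p-r-1}\Big).\]

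(c) By (b), we may assume $p\leq r+1$. The integer $c_w$ depends only on $p$, $I$, $w$ and the action of $\sigma$ on $\Phi$. For a given $\Phi$ there are then finitely many possibilities. By (a), $c_w$ is finite in each one which admits an admissible character.
\end{proof}

\section{Extension to the whole group}\label{sec-extension}

\subsection{Statement of the extension theorem}
Consider the $L$-module
\[\Lambda=\End(\St)\otimes\chi^N.\]
A morphism $\Psi$ from $Z$ or $G$ to $\Lambda$ is a finite sum of morphisms $\Psi_\kappa$ with $\Psi_\kappa(gt)=\kappa(t)\Psi_\kappa(g)$ for $t\in T$. Let $\Sigma(\Psi)=\{\kappa\mid\Psi_\kappa\neq0\}$.

Let $\Ecal(Z)$ be the space of morphisms $\Psi:Z\to\Lambda$ such that
\[\Sigma(\Psi)\subset\xi-\NN J\quad\text{and}\quad\Psi(lg\varphi(l)^{-1}v)=l\,\Psi(g)\quad(l\in R,\ v\in V).\]
Define $\Ecal(G)$ in the same way, with $G$ and $L$ in place of $Z$ and $R$. By Lemma~\ref{lem-f}(a), $f_\xi\,\mathrm{id}_\St\in\Ecal(Z)$.

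\begin{theorem}[Extension]\label{th-extension}
If $m\geq c_w$, then the restriction map $\Ecal(G)\to\Ecal(Z)$ is surjective.
\end{theorem}

\subsubsection{Strategy of the proof}
We remove the components $\Psi_\kappa$ one at a time, starting from the highest. There are three steps. ``Leading term'' (Lemma~\ref{lem-leading}) confines $\kappa$ to a finite set of dominant weights. ``Completion'' (Lemma~\ref{lem-completion}) makes $\Psi_\kappa$ into a $B_L$-invariant tensor. ``Lifting'' (Lemma~\ref{lem-lifting}) extends this tensor from $Z$ to $G$. The module $\Lambda$ is large enough to kill the obstructions in the third step, and its weights are small enough for the first.

\begin{rmk}
Tensoring with $\St\otimes\St$ is a familiar device in the theory of good filtrations. It underlies Mathieu's canonical splittings \cite{Ma} and Donkin's description of Frobenius contraction, see \cite{GrK}.
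\end{rmk}

\subsection{Leading term}\label{sec-leading}
Let $\Psi\in\Ecal(Z)$ be nonzero and put $\Sigma=\Sigma(\Psi)$. On $k[Z]\otimes\Lambda$, the group $R$ acts by $(l*\Psi)(g)=l\,\Psi(l^{-1}g)$. The group $\varphi(R)$ acts by right translation, $(b\Psi)(g)=\Psi(gb)$. These actions commute, and
\begin{equation}\label{eq-leftright}
l*\Psi=\varphi(l)^{-1}\Psi\qquad(l\in R).
\end{equation}
So the left translates and the right translates of $\Psi$ span the same finite-dimensional space $\Fcal$. It is stable under both actions, and its elements are right $V$-invariant.

Since $l*(b\Psi)=b\varphi(l)^{-1}\Psi$, the action $*$ on $\Fcal$ is the pullback along $\varphi$ of a rational action of $\varphi(R)$. We call the latter the \emph{left action}. In particular, $\mathfrak n$ acts on $\Fcal$ by zero through $*$. By \eqref{eq-leftright}, $\Psi_\kappa$ has left weight $-\kappa$. As the two actions commute, the set of right weights of $\Fcal$ is $\Sigma$ and the set of left weights is $-\Sigma$. It follows that $\Sigma$ is $W_K$-stable.

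Choose $\kappa\in\Sigma$ such that $\gamma=\xi-\kappa$ has minimal height. Let $\Fcal_\kappa\subset\Fcal$ be the subspace of right weight $\kappa$. It is stable under the left action. By the choice of $\kappa$, its elements are right invariant under $R_u(B_M)$, as well as under $V$. Thus
\[\Fcal_\kappa\subset\Gamma(Z,\kappa)\otimes\Lambda .\]

\begin{lemma}\label{lem-weights}
If $-\kappa_1$ is a left weight of $\Fcal_\kappa$, then $p\sigma(\xi-\kappa_1)\in\Dcal(\gamma)$.
\end{lemma}
\begin{proof}
Let $x\in\Fcal_\kappa$ be nonzero of left weight $-\kappa_1$. Write $x=\sum_i\phi_i\otimes\lambda_i$. Here $\lambda_i\in\End(\St)$ has weight $\tau_i$, and the nonzero function $\phi_i\in\Gamma(Z,\kappa)$ satisfies $\phi_i(tg)=\eta_i(t)\phi_i(g)$ with
\begin{equation}\label{eq-eta}
\eta_i=p\sigma\kappa_1+N\chi+\tau_i .
\end{equation}
As $\mathfrak n$ kills $x$, the nonzero map $\St\to k[Z]\otimes\St$, $v\mapsto\sum_i\phi_i\otimes\lambda_iv$, is $\mathfrak n$-linear. By \S\ref{sec-St}, it does not kill $v_-$. So $\lambda_iv_-\neq0$ for some $i$, and for this $i$ we have $\tau_i\in\Pi$.

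Since $U\dot wP_K$ is dense in $Z$, the function $(u,y)\mapsto\phi_i(u\dot wy)$ on $U\times L_K$ is nonzero. In the variable $y$, it is a matrix coefficient of the Weyl module of $L_K$ of highest weight $\kappa$. The weights of that module lie in $\conv(W_K\kappa)=\xi-\conv(W_K\gamma)$. Now $tu\dot wy=(tut^{-1})\dot w(\dot w^{-1}t\dot w)y$, so
\[\eta_i=\beta+w(\xi-\gamma')\quad\text{for some }\beta\in\NN\Phi(U),\ \gamma'\in\conv(W_K\gamma).\]
Together with \eqref{eq-eta} and \eqref{eq-xi}, this gives $p\sigma(\xi-\kappa_1)=\tau_i+w\gamma'-\beta$.
\end{proof}

\begin{lemma}[Leading term]\label{lem-leading}
Assume $m\geq c_w$. Then $(\gamma,\gamma)\in\Omega_w$ and $\kappa$ is $G$-dominant. For the left action, one has $X_\alpha^{(n)}\Psi_\kappa=0$ whenever $\alpha\in J$ and $n>\langle\kappa,\alpha^\vee\rangle$.
\end{lemma}
\begin{proof}
The first claim is Lemma~\ref{lem-weights} with $\kappa_1=\kappa$. Suppose that $X_\alpha^{(n)}\Psi_\kappa\neq0$, with $\alpha\in J$ and $n\geq0$. Then $-(\kappa-n\alpha)$ is a left weight of $\Fcal_\kappa$. We show that $n\leq\langle\kappa,\alpha^\vee\rangle$.

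Assume $\alpha\in K$. The set $\Sigma$ contains $\kappa-n\alpha$, so it contains
\[s_\alpha(\kappa-n\alpha)=\kappa+(n-\langle\kappa,\alpha^\vee\rangle)\alpha .\]
The inequality follows from the choice of $\kappa$.

Assume $\alpha\notin K$. By Lemma~\ref{lem-weights}, $(\gamma,\gamma+n\alpha)\in\Omega_w$. Using Lemma~\ref{lem-xi}, we get
\[\langle\gamma,\alpha^\vee\rangle+2n\leq c_w\leq m\leq\langle\xi,\alpha^\vee\rangle .\]
So $2n\leq\langle\kappa,\alpha^\vee\rangle$.

The case $n=0$ shows that $\kappa$ is $M$-dominant. For $\alpha\in\Delta\setminus J$ we have $\langle\gamma,\alpha^\vee\rangle\leq0\leq\langle\xi,\alpha^\vee\rangle$. Hence $\kappa$ is $G$-dominant.
\end{proof}

\subsection{Completion and lifting}
The next lemma is a form of the presentation of Weyl modules as modules for a Borel subgroup, \emph{cf.} Polo \cite{Po}. Let $v_\kappa\in\nabla_M(\kappa)$ be the highest weight vector with value $1$ at the identity.

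\begin{lemma}[Completion]\label{lem-completion}
Let $\kappa$ be $M$-dominant, $A$ a finite-dimensional $B_M$-module, and $x\in A$ a vector of weight $-\kappa$. Assume that $X_\alpha^{(n)}x=0$ for $\alpha\in J$ and $n>\langle\kappa,\alpha^\vee\rangle$. Then there is a $B_M$-invariant element of $A\otimes\nabla_M(\kappa)$ whose component along $v_\kappa$ is $x\otimes v_\kappa$.
\end{lemma}
\begin{proof}
Define $\phi:B_MB_M^-\to A$ by $\phi(bb')=\kappa(b')^{-1}bx$. Let $\alpha\in J$. The pullback of $\phi$ to the copy of $SL_2$ attached to $\alpha$ is
\[\begin{pmatrix}a&b\\c&d\end{pmatrix}\longmapsto\sum_nb^nd^{\langle\kappa,\alpha^\vee\rangle-n}X_\alpha^{(n)}x,\]
which is regular. So $\phi$ extends over $B_M\dot s_\alpha B_M^-$. The remaining cells have codimension at least two, so $\phi$ extends to $M$. The extension is a $B_M$-invariant element of $A\otimes\nabla_M(\kappa)$, and its value at the identity is $x$.
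\end{proof}

\begin{lemma}\label{lem-vanishing}\
\begin{enumerate}[label=(\alph*)]
\item If $A$ is a good $M$-module, then $\Lambda\otimes\varphi^*A$ is a good $L$-module.
\item If $A$ is a good $L$-module and $\kappa$ is $G$-dominant, then $H^1(B_L,\Ical(Z,\kappa)\otimes A)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Goodness can be tested on the simply connected cover of the derived group \cite[3.2.7, 3.4.3]{Do}. There one has $\St\otimes\varphi^*\nabla_M(\lambda)\simeq\nabla((p-1)\rho_L+p\sigma\lambda)$, by the theorem of Andersen and Haboush \cite[II.3.19]{Ja}. Tensor with $\St^*\simeq\St$ and apply \ref{G1}.

(b) We may assume $A=\nabla_L(\lambda)$. Since $B/B_L\simeq U$ is affine, Shapiro's lemma and the tensor identity give
\[H^1(B_L,\Ical(Z,\kappa)\otimes A)=H^1(B,\Ical(Z,\kappa)\otimes\Ind_{B_L}^BA).\]
The $B$-module $\Ind_{B_L}^BA=\Ind_L^PA$ consists of the functions $\phi$ on the open set $PB^-$ with $\phi(gb)=\lambda(b)^{-1}\phi(g)$ for $b\in B^-$. By \ref{A1}, $PB^-$ is the non-vanishing locus of a highest weight vector $s\in\nabla_G(\chi)$. Hence this module is the increasing union of the submodules
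\[s^{-n}\nabla_G(\lambda+n\chi)\simeq\nabla_G(\lambda+n\chi)\otimes k_{-n\chi},\qquad n\gg0 .\]
Cohomology commutes with such unions, so \ref{G3} applies.
\end{proof}

\begin{lemma}[Lifting]\label{lem-lifting}
Assume $m\geq c_w$, and let $\Psi$ and $\kappa$ be as in \textnormal{\S\ref{sec-leading}}. There is $\Theta\in\Ecal(G)$ with $\Sigma(\Theta)\subset\kappa-\NN J$ and $\Theta_\kappa|_Z=\Psi_\kappa$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem-leading}, we may apply Lemma~\ref{lem-completion} to $\Psi_\kappa\in\Fcal_\kappa$. Pulling back along $\varphi$ gives
\[y\in\big(\Gamma(Z,\kappa)\otimes\Lambda\otimes\varphi^*\nabla_M(\kappa)\big)^{B_L},\]
with component $\Psi_\kappa\otimes v_\kappa$ along $v_\kappa$. By \ref{G3} and Lemma~\ref{lem-vanishing}, $y$ lifts to a $B_L$-invariant element $y'$ of $\Gamma(G,\kappa)\otimes\Lambda\otimes\varphi^*\nabla_M(\kappa)$. This space is an $L$-module, so $y'$ is $L$-invariant.

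Let $\Tcal$ be as in \ref{G2}. Let $\Tcal'\subset\Tcal$ be the sum of the weight spaces with weights in $\kappa-\NN J$. It is an $M$-summand of $\Tcal$, and $V$ acts trivially on it. By \ref{G1}, it is good and maps onto $\nabla_M(\kappa)$ with good kernel. We normalize this map so that the two vectors called $v_\kappa$ correspond. By \ref{G1}, \ref{G2} and Lemma~\ref{lem-vanishing}(a), the kernel of the surjection
\[\Tcal^*\otimes\Lambda\otimes\varphi^*\Tcal'\longrightarrow\Gamma(G,\kappa)\otimes\Lambda\otimes\varphi^*\nabla_M(\kappa)\]
is a good $L$-module. So $y'$ lifts to an $L$-invariant tensor $\sum_i\ell_i\otimes\lambda_i\otimes v_i$. Define
\[\Theta(g)=\sum_i\ell_i(gv_i)\lambda_i .\]
Invariance of the tensor says that $\Theta(g)=l\,\Theta(l^{-1}g\varphi(l))$ for $l\in L$. Since $v_i\in\Tcal'$, the map $\Theta$ is right $V$-invariant and $\Sigma(\Theta)\subset\kappa-\NN J$. Finally, $\Theta_\kappa$ is the component of $y'$ along $v_\kappa$, so it restricts to $\Psi_\kappa$.
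\end{proof}

\begin{proof}[Proof of \textnormal{Th.~\ref{th-extension}}]
Given a nonzero $\Psi\in\Ecal(Z)$, choose $\kappa$ as in \S\ref{sec-leading} and $\Theta$ as in Lemma~\ref{lem-lifting}. Replace $\Psi$ by $\Psi-\Theta|_Z$. This removes $\kappa$ from $\Sigma(\Psi)$, and every weight that it adds is strictly lower than $\kappa$. If the process never reached $0$, the minimal height of $\xi-\kappa$ would tend to infinity. This is impossible by Lemma~\ref{lem-leading} and Prop.~\ref{prop-c}(a).
\end{proof}

\subsection{Proof of Th.~\ref{th-main}}\label{sec-proof-main}
Part (a) is Lemma~\ref{lem-necessary}. Parts (b) and (c) follow from Prop.~\ref{prop-c} and the next theorem.

\begin{theorem}\label{th-cw}
If $m\geq c_w$, there is a Hasse invariant of weight $mn_w\chi$ for $w$ which restricts to $f_\xi$ on $\overline{B\dot wB}$.
\end{theorem}
\begin{proof}
By Th.~\ref{th-extension}, $f_\xi\,\mathrm{id}_\St$ extends to some $\Theta\in\Ecal(G)$. For $l\in L$ and $g\in\overline{B\dot wB}$, we have
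\[\Theta(l\cdot g)=l\,\Theta(g)=\chi(l)^Nf_\xi(g)\,\mathrm{id}_\St .\]
By \eqref{eq-sweep}, $\Theta$ takes scalar values on all of $\overline G_w$. So any diagonal entry of $\Theta$ restricts to a regular function $h$ on $\overline G_w$ with $h(l\cdot g)=\chi(l)^Nf_\xi(g)$.

As $L$ normalizes $U$ and $M$ normalizes $V$, Lemma~\ref{lem-f}(a) shows that $h$ is an eigenfunction of weight $N\chi$. By Lemma~\ref{lem-f}(b), its non-vanishing locus is $L\cdot(B\dot wB)=G_w$.
\end{proof}

\begin{corollary}\label{cor-criterion}
There is an eigenfunction $h_0$ of weight $n_w\chi$ on $G_w$ which equals $f_{\xi_0}$ on $B\dot wB$. For $m\geq1$, one has $mn_w\in\Scal_w(\chi)$ if and only if $h_0^m$ extends to a regular function on $\overline G_w$.
\end{corollary}
\begin{proof}
Take for $h_0$ the quotient of the functions of Th.~\ref{th-cw} for $m=c_w+1$ and $m=c_w$. On the orbit $G_w$, an eigenfunction is determined by its weight up to a scalar. If $h_0^m$ extends, then a power of the extension is a Hasse invariant, and hence so is the extension.
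\end{proof}

\part{Optimality}\label{part-2}

We now test the criterion of Cor.~\ref{cor-criterion} on explicit curves in $U^-$. In all the examples below, $I$ is stable under Frobenius and under $-w_0$. So in the normalization of \S\ref{sec-zip} we have $Q=P$ and $M=L$. Let $L'$ be the derived group of $L$, and $L'^\varphi$ its finite group of $\varphi$-fixed points.

\section{One-dimensional strata}\label{sec-curves}

\subsection{Reduction to a cone}
In both cases of Th.~\ref{th-curves}, the nonzero values of $|\langle\chi,\alpha^\vee\rangle|$ depend only on the length of $\alpha$. So $\chi$ is $(p,L)$-admissible. Write $\Delta\setminus I=\{\beta\}$, so that $w=s_\beta$.

\begin{lemma}\label{lem-cone}
Let $C\subset U^-$ be the reduced union of the lines $lU_{-\beta}l^{-1}$, for $l\in L'^\varphi$. Then $mn_w\in\Scal_w(\chi)$ if and only if the function
\[lu_{-\beta}(t)l^{-1}\longmapsto t^{m\langle\xi_0,\beta^\vee\rangle}\]
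is regular on $C$.
\end{lemma}
\begin{proof}
The action map $E\times U^-\to G$ is smooth, because $d\varphi=0$ and $\Lie P+\Lie U^-=\Lie G$. Its image is open and $E$-stable. It contains $1$, which lies in every orbit closure by \eqref{eq-sweep}. So the map is surjective. It follows that $\overline G_w\cap U^-$ is reduced. By flat descent, $h_0^m$ extends to $\overline G_w$ if and only if its restriction extends to $\overline G_w\cap U^-$.

By \eqref{eq-sweep}, an element $u\in U^-$ lies in $\overline G_w$ if and only if, for some $l\in L$,
\[(l^{-1}ul)(l^{-1}\varphi(l))\in P_{\{\beta\}}\cap U^-P=U_{-\beta}B .\]
This means that $l^{-1}ul\in U_{-\beta}$ and $l^{-1}\varphi(l)\in B_L$. By Lang's theorem, the second condition says that $l\in L'^\varphi B_L$. As $B_L$ normalizes $U_{-\beta}$, we get $\overline G_w\cap U^-=C$. Since $\chi$ is trivial on $L'$, Lemma~\ref{lem-f}(c) shows that $h_0^m$ is the displayed function, up to a constant.
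\end{proof}

\subsection{Forms that are constant on isotropic vectors}
Let $p$ be odd and $n\geq3$. We treat two cases together. In the first, $q=p$, $e=2$, and $F$ is a non-degenerate quadratic form on $\FF_q^n$. In the second, $q=p^2$, $e=1$, and $F(x)=(x,x)$ for a non-degenerate Hermitian form on $\FF_q^n$. In both cases, $F$ takes values in $\FF_p$ and the polynomial $F^{p-1}$ has degree $e(q-1)$.

\begin{lemma}\label{lem-forms}
Let $m\geq1$. There is a form of degree $m(q-1)$ on $k^n$ which equals $1$ on all nonzero isotropic vectors of $\FF_q^n$ if and only if $m\geq n-e$.
\end{lemma}
\begin{proof}
Necessity follows from the argument of Chevalley and Warning. A polynomial of degree less than $n(q-1)$ sums to zero over $\FF_q^n$. Applied to $1-F^{p-1}$, this shows that the number of nonzero isotropic vectors is $-1$ modulo $p$. If $H$ is a form as in the lemma, then $H(1-F^{p-1})$ therefore sums to $-1$. Hence $m+e\geq n$.

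For sufficiency, fix a rational isotropic line. It is enough to find a form of degree $m(q-1)$ which is nonzero on this line and vanishes on the other rational isotropic lines. We then normalize these forms and add them. Choose coordinates $(a,b,z_1,\dots,z_{n-2})$ in which the line is $b=z=0$.

In the Hermitian case, we may take $F=a^pb+ab^p+F'(z)$. The form
\[a^{q-p}(a^{p-1}+b^{p-1})\prod_i(a^{q-1}-z_i^{q-1})\]
has degree $(n-1)(q-1)$ and the required zeros. For larger $m$, multiply by a power of $a$.

In the quadratic case, we may take $F=ab-\sum_ic_iz_i^2$ with all $c_i\neq0$. Consider the rational isotropic vectors with $a=1$. On them, $\prod_i(1-z_i^{p-1})$ is the indicator function of $(1,0,0)$. They satisfy $b=\sum_ic_iz_i^2$ and $z_i^{p+1}=z_i^2$. So on them the top monomial $\prod_iz_i^{p-1}$ equals
\[c_1^{-1}bz_1^{p-3}\prod_{i>1}z_i^{p-1}\]
plus terms of degree less than $(n-2)(p-1)$. Thus the indicator function is a polynomial in $(b,z)$ of degree less than $(n-2)(p-1)$. Its homogenization to degree $m(p-1)$ is divisible by $a$, so it has the required zeros.
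\end{proof}

\begin{proof}[Proof of \textnormal{Th.~\ref{th-curves}}]
(a) Here $\beta=\epsilon_1-\epsilon_2$, $\sigma\epsilon_1=-\epsilon_1$ and $\sigma\epsilon_2=\epsilon_2$. Hence
\[(w-p\sigma)(p\epsilon_1+\epsilon_2)=(p^2+1)\chi .\]
So $\xi_0=p\epsilon_1+\epsilon_2$, $n_w=p^2+1$ and $\langle\xi_0,\beta^\vee\rangle=p-1$.

The group $U^-$ is the standard representation of $L'=SO_n$. The element $\dot z$ acts on $L'$ through $O_n$. So $L'^\varphi$ is the special orthogonal group of an $\FF_p$-form of this quadratic space. The line $U_{-\beta}$ is stabilized by the $\varphi$-stable Borel subgroup $B_L$, so it is rational and isotropic. By Witt's theorem, $L'^\varphi$ is transitive on nonzero rational isotropic vectors $x$. The function of Lemma~\ref{lem-cone} is thus $tx\mapsto t^{m(p-1)}$. If a polynomial restricts to this function, so does its homogeneous component of degree $m(p-1)$. Now apply Lemma~\ref{lem-forms}.

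(b) Here $\beta=2\epsilon_g$ and $\sigma\epsilon_i=-\epsilon_{g+1-i}$. The solution of \eqref{eq-xi} is
\[\xi=N\Big(\frac{p+1}{p^2+1},\ \frac1{p+1},\ \dots,\ \frac1{p+1},\ \frac{p-1}{p^2+1}\Big).\]
So $n_w=(p+1)(p^2+1)/2$ and $\langle\xi_0,\beta^\vee\rangle=(p^2-1)/2$.

The group $U^-$ is the space of symmetric tensors in $k^g\otimes k^g$, and $L'^\varphi$ is the special unitary group of a Hermitian form on $\FF_{p^2}^g$. As in (a), $C$ consists of the tensors $t\,x\otimes x$ with $x$ nonzero, rational and isotropic. The function of Lemma~\ref{lem-cone} is $t^{m(p^2-1)/2}$. Forms of degree $d$ in $x\otimes x$ are exactly the forms of degree $2d$ in $x$. So Lemma~\ref{lem-forms} applies again.
\end{proof}

\section{The group $G_2$ in characteristic $3$}\label{sec-G2}

\subsection{The stratum}
Adopt the setting of Th.~\ref{th-G2}. Let $\alpha$ be the short simple root and $\beta$ the long one. Then $I=\{\beta\}$, $\chi=2\alpha+\beta$ and $w=s_\alpha s_\beta s_\alpha$. The pairings of $\chi$ with the coroots of short roots are $\pm1,\pm2$. With the coroots of long roots they are $0,\pm1$. So $\chi$ is $(3,L)$-admissible.

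One has $\sigma\beta=\beta$ and $\sigma\chi=-\chi$. For $\rho=5\alpha+3\beta=\frac52\chi+\frac12\beta$, we find $w\rho=\beta-\alpha=-\frac12\chi+\frac32\beta$. Hence $w\rho-3\sigma\rho=7\chi$. Since $\rho$ is primitive, $\xi_0=\rho$ and $n_w=7$. The exponents in Lemma~\ref{lem-f}(c) are $(e_1,e_2,e_3)=(5,2,1)$.

Identify $L'$ with $SL_2$ so that $\varphi$ raises entries to the third power and $U_\beta$ is upper triangular. Let $\varphi$ act on $k^2$ in the same way. The group $U_{-\alpha}$ commutes with $U_\beta$, and $\langle-\alpha,\beta^\vee\rangle=1$. So there is a morphism $\varepsilon:k^2\setminus\{0\}\to U^-$ with
\[\varepsilon(av)=lu_{-\alpha}(a)l^{-1}\quad\text{whenever $l\in SL_2$ has first column $v$.}\]
As $U^-$ is affine, $\varepsilon$ extends to $k^2$.

\begin{lemma}\label{lem-G2}\
\begin{enumerate}[label=(\alph*)]
\item Let $v\in k^2$ and $\lambda\in k^\times$, and assume $D=\det(v,\varphi v)\neq0$. Then $\varepsilon(v)\varepsilon(\lambda\varphi v)\in G_w$. The value of $h_0$ at this point is a fixed nonzero constant times $\lambda D^2$.
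\item The algebra $k[U^-]$ has generators $\phi$ such that
\[\phi(\varepsilon(v)\varepsilon(v'))=\phi(\varepsilon(v+v'))+\det(v,v')\,\psi(v,v'),\]
where $\psi$ is a polynomial of degree at most $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $l\in SL_2$ have columns $v$ and $(\varphi v-v)/D$. Then $l^{-1}\varphi(l)$ has first column $(1,D)$. So it equals $u_{-\beta}(D)u$ for some $u\in U_\beta$, and
\[l^{-1}\varepsilon(v)\varepsilon(\lambda\varphi v)\varphi(l)=u_{-\alpha}(1)\,u_{-\beta}(D)\,u_{-\alpha}(\lambda)\,u\in B\dot wB .\]
Now apply Lemma~\ref{lem-f}(c).

(b) Let $\phi$ be a root coordinate on $U^-$. Grade $k[U^-]$ by the central cocharacter of $L$ which acts on $U_{-\alpha}$ with weight one. The five root coordinates have degrees $1,1,2,3,3$. So $\phi(\varepsilon(v)\varepsilon(v'))-\phi(\varepsilon(v+v'))$ is homogeneous of degree at most $3$ in $(v,v')$. It vanishes when $v$ and $v'$ are proportional, so it is divisible by $\det(v,v')$.
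\end{proof}

\subsection{Proof of Th.~\ref{th-G2}}
By Lang's theorem, $k^2$ has a basis $x,x'$ with $\det(x,x')=1$, $\varphi x=x'$ and $\varphi x'=-x$. Let $C$ be the integral plane curve
\[y^4=s^3(1-s).\]
Put $v=sx+yx'$, and define $j:C\to U^-$ by $j(s,y)=\varepsilon(v)\varepsilon(x-v)$.

We have $\varphi v=s^3x'-y^3x$. So on the open subset $sy\neq0$ of $C$,
\[x-v=\lambda\varphi v\ \text{ with }\lambda=-y/s^3,\qquad\det(v,\varphi v)=s^4+y^4=s^3 .\]
By Lemma~\ref{lem-G2}(a), $j(C)\subset\overline G_w$, and $j^*h_0$ is a nonzero constant times $ys^3$. On the other hand, $\det(v,x-v)=-y$. So Lemma~\ref{lem-G2}(b) gives $j^*k[U^-]\subset k[y,ys]$.

Suppose that $14\in\Scal_w(\chi)$. By Cor.~\ref{cor-criterion}, $h_0^2$ is then the restriction of a regular function on $G$. So in $k[C]$, the function $y^2s^6$ is a linear combination of monomials $y^as^b$ with $b\leq a$.

The ring $k[C]$ is free over $k[s]$ with basis $1,y,y^2,y^3$. Compare the coefficients of $y^2$. The monomials with $a=2$ contribute a polynomial in $s$ of degree at most $2$. All others contribute multiples of $s^3(1-s)$. But the remainder of $s^6$ modulo $s^3(1-s)$ is $s^3$. This contradiction proves the theorem.\qed

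\end{document}
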